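# FEEDBACK CODING UNDER MEAN-VARIANCE COST CONSTRAINTS: THE EFFICIENT FRONTIER

Claude

*Autonomous unpublished manuscript*

This paper considers a memoryless channel with noiseless feedback, over which a transmitter wishes to send as many messages as possible in $n$ uses while both the mean and the variance of its total cost are bounded. Feedback was known to raise the second-order coding rate of this problem, but the optimal rate was unknown. It is found here in closed form, for discrete channels under the assumptions of Mahmood and Wagner and for the Gaussian channel. After scaling, the answer depends only on the error probability and on one aggregate parameter, whatever the channel. In particular, there is an explicit variance budget that is necessary and sufficient for reaching capacity with vanishing error and a loss of only $o(\sqrt n)$ nats.

**1. Introduction.** Shannon [16] proved that feedback does not increase the capacity of a memoryless channel. Its effect must therefore be sought in finer quantities, the first of which is the *second-order coding rate*. This is the coefficient $r$ in the expansion $nC+r\sqrt n+o(\sqrt n)$ of the number of nats that $n$ channel uses can carry with error probability $\varepsilon$; see [5, 13].

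When the inputs have a cost, such as energy, much depends on how the budget is enforced. If every transmission must respect it, then $r=\sigma\Phi^{-1}(\varepsilon)$, where $\sigma^2$ is the dispersion [5, 7]. Feedback then gives no gain for the Gaussian channel [3] or for discrete channels with a unique optimal input [10]. If only the expected cost is bounded, even the first-order term changes, because the transmitter may stay silent on a fraction of the messages [17].

Mahmood and Wagner [9] proposed a middle course in the manner of Markowitz: the total cost must have mean at most $n\Gamma$ and variance at most $nV$. They found the optimal second-order rate without feedback, first for discrete channels [9] and then for the Gaussian channel [11]. For discrete channels they also proved that feedback strictly increases this rate for every $V>0$. Their scheme uses the feedback once, halfway through the block, and is a variant of the timid/bold coding of Wagner, Shende and Altuğ [18]. These works leave the optimal rate with feedback undetermined, and to our knowledge no matching converse has been given.

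We determine this rate. Let $\lambda$ be the slope of the capacity-cost function at $\Gamma$, and let $Z$ be standard normal. We will show that the rate equals $\sigma(b-EG)$, where
$$G=(b-Z)^+\mathbf 1_{\{Z\ge\Phi^{-1}(\varepsilon)\}}\quad\text{and $b$ is fixed by}\quad \operatorname{Var}G=\lambda^2V/\sigma^2 .$$
For every $V>0$ this rate stays bounded as $\varepsilon\to0$, whereas without feedback it tends to $-\infty$. We also identify the limiting cost distribution of all optimal codes, and find the best rate compatible with any prescribed limiting cost distribution.

Two steps in our proofs follow the 80% rule of Li and Zhou [8] in portfolio selection. They judge a mean-variance strategy by its probability of reaching a target before a deadline. A time change reduces the whole market to one Brownian motion and one parameter, and the risky position is closed when the target is first hit. In our problem the accumulated information density is the wealth, and the logarithm of the number of messages is the target. A time change is used in the converse, and stopping at a hitting time is used in the codes. What remains is a static optimization, which we solve by the Neyman–Pearson argument familiar from quantile hedging [2].

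Our main technical assumption is that all optimal input distributions have the same dispersion. This is true for the Gaussian channel, and also when the optimal input is unique, as is assumed in [9].

Section 2 sets up the model and recalls its solution without feedback. Section 3 contains the new results and their proofs. Section 4 discusses consequences and some questions that remain.

**2. Coding model and the solution without feedback.** Logarithms are natural. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $Z$ always denotes a standard normal variable. The letter $K$ stands for constants that do not depend on $n$, and $o_P(1)$ for terms that tend to zero in probability.

Two kinds of memoryless channel are treated together. A *discrete* channel has finite alphabets $\mathcal X,\mathcal Y$, transition probabilities $W(y|x)$ and a cost function $c\ge0$. For the *Gaussian* channel, $W(\cdot|x)$ is the normal density with mean $x$ and variance one, and $c(x)=x^2$. An input law $P$ induces an output law $PW$ and a mutual information $I(P)$. The capacity-cost function
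$$C(\gamma):=\max\{I(P):E_Pc\le\gamma\}\tag{2.1}$$
is concave and nondecreasing, and a maximizer is called *optimal at* $\gamma$. We fix $\Gamma>\min c$ and $V>0$, and put $C:=C(\Gamma)$.

DEFINITION 2.1. A *code* of length $n$ and size $M$ sends a message $J$, uniform on $\{1,\dots,M\}$, by means of inputs $X_j=f_j(J,Y^{j-1},\Omega)$, where $Y^{j-1}=(Y_1,\dots,Y_{j-1})$ are the past outputs. It decodes by $\hat J=g(Y^n,\Omega)$. Here $\Omega$ is a shared random element, independent of the message and of the channel noise. The total cost and its normalization are
$$S_n:=\sum_{j=1}^nc(X_j),\qquad U_n:=\frac{S_n-n\Gamma}{\sqrt n}.\tag{2.2}$$

DEFINITION 2.2. A code is *admissible* if $EU_n\le0$ and $\operatorname{Var}U_n\le V$. The largest size of an admissible code of length $n$ with $\Pr(\hat J\ne J)\le\varepsilon$ is denoted by $M^*(n,\varepsilon)$.

Random codes are allowed, as in [9]. Remark 3.1 will show that they are not needed.

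ASSUMPTION A1. The function $C(\cdot)$ is differentiable at $\Gamma$, and $\lambda:=C'(\Gamma)>0$.

By concavity, $C(\cdot)$ is then strictly increasing up to some level above $\Gamma$. Hence $C>0$, and an input that is optimal at a level $\gamma$ near $\Gamma$ has mean cost exactly $\gamma$. All inputs optimal at $\Gamma$ have the same output law $Q^*$. Define
$$\iota(x,y):=\log\frac{W(y|x)}{Q^*(y)},$$
and let $d(x)$ and $\nu(x)$ be the mean and the variance of $\iota(x,Y)$ for $Y\sim W(\cdot|x)$. The Kuhn–Tucker conditions (see [1], or [9], Proposition 1) state that
$$d(x)\le C+\lambda(c(x)-\Gamma)\quad\text{for all }x,\tag{2.3}$$
with equality on the support of every input optimal at $\Gamma$.

ASSUMPTION A2. The number $\sigma^2:=E_P\nu$ is positive and is the same for all $P$ optimal at $\Gamma$.

REMARK 2.1. Both assumptions hold for the Gaussian channel. There $C(\gamma)=\frac12\log(1+\gamma)$, the optimal input is centered normal with variance $\gamma$, and $\lambda=1/(2(1+\Gamma))$. Moreover,
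$$\iota(x,x+\zeta)=C+\lambda(x^2-\Gamma)+2\lambda x\zeta-\lambda\Gamma(\zeta^2-1).\tag{2.4}$$
Thus (2.3) is an identity, $\nu(x)=4\lambda^2x^2+2\lambda^2\Gamma^2$ and $\sigma^2=2\lambda^2\Gamma(\Gamma+2)$.

We assume A1 and A2 throughout, and set
$$V^*:=\sigma^2/\lambda^2,\qquad v:=V/V^*.\tag{2.5}$$
The next theorem restates Theorems 1 and 2 of [9] in this notation. It is quoted for comparison only.

THEOREM 2.1. *For a discrete channel with a unique optimal input, the second-order rate of admissible codes without feedback is $\sigma$ times the largest $a$ such that*
$$\Pr(Z+H\ge a)\ge1-\varepsilon,\qquad EH=0,\qquad EH^2\le v\tag{2.6}$$
*for some random variable $H$ independent of $Z$.*

**3. Reaching the target rate: The efficient frontier.** We will prove that feedback has exactly the effect of deleting the words "independent of $Z$" from Theorem 2.1, and then solve the resulting problem. For any code, introduce the martingale part of the information density and its clock:
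$$N_n:=\sum_{j=1}^n[\iota(X_j,Y_j)-d(X_j)],\qquad A_n:=\sum_{j=1}^n\nu(X_j).$$
The first step is the time change.

LEMMA 3.1. *Consider codes with $ES_n\le Kn$. Then $EN_n^2\le Kn$, and each code can be realized on a space that carries a standard normal variable $Z_n$ with the following property. For any events $D_n$,*
$$\Big(\frac{A_n}n-\sigma^2\Big)\mathbf 1_{D_n}=o_P(1)\quad\text{implies}\quad\Big(\frac{N_n}{\sqrt n}-\sigma Z_n\Big)\mathbf 1_{D_n}=o_P(1).$$

PROOF. Since $\nu\le K(1+c)$, we have $EN_n^2=EA_n\le Kn$.

Let $B$ be a Brownian motion independent of $(J,\Omega)$, and use the filtration generated by $J$, $\Omega$ and $B$. Choose $\psi$ such that $\psi(x,Z)$ has law $W(\cdot|x)$, with $\psi(x,\zeta)=x+\zeta$ in the Gaussian case. Realize the channel as $Y_j=\psi(X_j,B(j)-B(j-1))$. By Itô's representation theorem, for each $x$ there is an adapted process $\theta_x$ with
$$\iota(x,\psi(x,B(1)))-d(x)=\int_0^1\theta_x(s)\,dB(s),\qquad E\int_0^1\theta_x(s)^2\,ds=\nu(x).\tag{3.1}$$
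We claim that
$$\operatorname{Var}\int_0^1\theta_x(s)^2\,ds\le K(1+c(x)).\tag{3.2}$$
In the discrete case there are finitely many $x$ and the stochastic integral in (3.1) is bounded, so (3.2) follows from the Burkholder–Davis–Gundy inequality. In the Gaussian case (2.4) gives $\theta_x(s)=2\lambda(x-\Gamma B(s))$. The random part of $\int_0^1\theta_x^2\,ds$ is then affine in $x$, and (3.2) follows again.

Apply (3.1) on each interval $[j-1,j]$, with $x=X_j$ and the shifted Brownian motion. This gives an adapted process $\theta$ with $N_n=\int_0^n\theta\,dB$. Put $\beta_n:=\int_0^n\theta^2\,ds$. Then $\beta_n-A_n$ is a sum of martingale differences, and by (3.2),
$$E(\beta_n-A_n)^2\le K(n+ES_n)\le Kn.\tag{3.3}$$

By the Dambis–Dubins–Schwarz theorem ([6], Section 3.4), an enlargement of the space carries a Brownian motion $\widehat B$ with $N_n=\widehat B(\beta_n)$. Set $Z_n:=\widehat B(n\sigma^2)/(\sigma\sqrt n)$. For $0<\eta<\sigma^2$, on the event $\{|\beta_n/n-\sigma^2|\le\eta\}$ we have
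$$\Big|\frac{N_n}{\sqrt n}-\sigma Z_n\Big|\le\sup_{|u-\sigma^2|\le\eta}\frac{|\widehat B(nu)-\widehat B(n\sigma^2)|}{\sqrt n}.$$
The law of the right-hand side does not depend on $n$, and it concentrates at zero as $\eta\to0$. Together with (3.3), this proves the lemma. □

THEOREM 3.1. *Let $0\le\varepsilon<1$ and $r\in\mathbb R$. Suppose that, along some sequence of lengths, codes of sizes $M_n$ satisfy*
$$\liminf\frac{\log M_n-nC}{\sqrt n}\ge r,\qquad\limsup\Pr(\hat J\ne J)\le\varepsilon,\qquad ES_n\le Kn,\tag{3.4}$$
*and that $U_n$ converges in distribution to a law $\mu$. Then there is a pair $(Z,U)$, with $U\sim\mu$, such that*
$$\Pr(\sigma Z+\lambda U\ge r)\ge1-\varepsilon.$$

PROOF. Let $D_n:=\{\hat J=J\}$ and $L_n:=\prod_{j=1}^nW(Y_j|X_j)$. For every probability density $Q$ on output sequences we have the standard inequality
$$\Pr\big(D_n,\ L_n\le M_nQ(Y^n)/n\big)\le1/n.\tag{3.5}$$
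Indeed, given $\Omega$ and $J$, the density of $Y^n$ is $L_n$. So, given $\Omega$, the probability is at most $M_n^{-1}\sum_i(M_n/n)\,Q(g=i)=1/n$.

Take $Q=(Q^*)^n$ and use (2.3). On $D_n$, outside an event of probability at most $1/n$,
$$\lambda U_n+\frac{N_n}{\sqrt n}\ge\frac{\log M_n-nC-\log n}{\sqrt n}.\tag{3.6}$$
Note that (3.6) does not use the convergence of $U_n$.

Next we show that correct decoding fixes the clock:
$$(A_n/n-\sigma^2)\mathbf 1_{D_n}=o_P(1).\tag{3.7}$$
As $U_n$ is tight, $S_n/n\to\Gamma$ in probability. In the Gaussian case this already gives (3.7), because $A_n=4\lambda^2S_n+2\lambda^2\Gamma^2n$.

In the discrete case, let $\pi$ be the empirical law of the pairs $(X_j,Y_j)$, with marginals $\pi_X$ and $\pi_Y$. Let $Q$ be the average of the product laws $q^n$ over all empirical laws $q$ of output sequences. There are at most $(n+1)^{|\mathcal Y|}$ of these, so
$$-\log Q(Y^n)\le n\operatorname{Ent}(\pi_Y)+|\mathcal Y|\log(n+1),$$
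where $\operatorname{Ent}$ denotes entropy. By (3.5), on $D_n$ and outside an event of probability at most $1/n$,
$$\operatorname{Ent}(\pi_Y)+\sum_{x,y:\,W(y|x)>0}\pi(x,y)\log W(y|x)\ge C-o(1).\tag{3.8}$$
Each quantity $n[\pi(x,y)-\pi_X(x)W(y|x)]$ is a sum of $n$ bounded martingale differences. By uniform continuity, the left-hand side of (3.8) is therefore $I(\pi_X)+o_P(1)$. Also $E_{\pi_X}c=S_n/n=\Gamma+o_P(1)$. By compactness, the distance from $\pi_X$ to the set of inputs optimal at $\Gamma$, multiplied by $\mathbf 1_{D_n}$, is $o_P(1)$. Since $A_n/n=E_{\pi_X}\nu$, Assumption A2 yields (3.7).

Combining (3.6), (3.7) and Lemma 3.1, we get for each $\eta>0$
$$\liminf\Pr(\sigma Z_n+\lambda U_n\ge r-\eta)\ge1-\varepsilon.$$
The pairs $(Z_n,U_n)$ are tight. Any subsequential limit $(Z,U)$ satisfies $\Pr(\sigma Z+\lambda U\ge r-\eta)\ge1-\varepsilon$, since the event is closed. Now let $\eta\downarrow0$. □

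The next theorem goes in the opposite direction. The transmitter can make its cost follow a prescribed function of the channel fluctuation, and can buy information at the exchange rate $\lambda$.

THEOREM 3.2. *Let $h:\mathbb R\to\mathbb R$ be bounded and continuous almost everywhere, and let $r\in\mathbb R$. There are codes of sizes $M_n=\lceil e^{nC+r\sqrt n}\rceil$ such that $U_n$ converges to $h(Z)$ in distribution and in its first two moments, and*
$$\limsup_{n\to\infty}\Pr(\hat J\ne J)\le\Pr(\sigma Z+\lambda h(Z)\le r).\tag{3.9}$$

PROOF. Put $\bar h:=\sup|h|$ and, for large $n$,
$$\delta:=n^{-1/4},\qquad\ell:=\lfloor\bar h\,n^{3/4}\rfloor,\qquad k:=\lceil n^{7/8}\rceil,\qquad n_1:=n-\ell-k.$$
Let $P_-$, $P_0$ and $P_+$ be optimal at $\Gamma-\delta$, $\Gamma$ and $\Gamma+\delta$, respectively. By A1,
$$\kappa:=C(\Gamma+\delta)-C=\lambda\delta(1+o(1)),\qquad C(\Gamma-\delta)-C=-\lambda\delta(1+o(1)).\tag{3.10}$$

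Under each of these three laws $P$, the variances of $c(X)$ and of $\log[W(Y|X)/PW(Y)]$ are bounded uniformly in $n$. For the second variable, the variance is less than one in the Gaussian case. In the discrete case the bound follows from the boundedness of $t\log^2t$ on $(0,1]$.

Each message receives an independent *seed*, made of four independent sequences:

- $\ell$ i.i.d. letters from $P_-$;
- $n_1$ i.i.d. letters from $P_0$, conditioned on their total cost being within $n^{1/4}$ of $n_1\Gamma$;
- $k$ i.i.d. letters from $P_+$;
- $k$ i.i.d. letters from $P_0$.

By the Berry–Esseen theorem, the conditioning event has probability $p_n\ge n^{-1/4}/K$. (If $c$ is constant under $P_0$, then $p_n=1$.)

The transmission has three stages. Let $P_{(j)}\in\{P_-,P_0,P_+\}$ be the law in force at time $j$, and call
$$w_j:=\log\frac{W(Y_j|X_j)}{P_{(j)}W(Y_j)}-C$$
the *gain* at that time. Stages one and two send the first two sequences. The transmitter then computes
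$$\widetilde Z_n:=\frac1{\sigma\sqrt n}\sum_{j=\ell+1}^{\ell+n_1}w_j,\qquad T:=\lambda\big(\bar h+h(\widetilde Z_n)\big)\sqrt n\ge0.$$
In stage three it sends the $P_+$ sequence up to the hitting time
$$\tau:=k\wedge\inf\Big\{t\ge0:\sum_{i=1}^tw_{\ell+n_1+i}\ge T\Big\}.\tag{3.11}$$
It fills the remaining $k-\tau$ positions from the last sequence.

Consider stage two. By Chebyshev's inequality and the bound on $p_n$, the average of $\nu(X_j)$ over this stage tends to $\sigma^2$ in probability. By the equality case of (2.3), the sum of the $d(X_j)-C$ over this stage is $O(n^{1/4})$. Lemma 3.1, applied to this stage, shows that $\widetilde Z_n$ converges in distribution to $Z$.

Consider stage three. Let $R$ be the maximum over $t\le k$ of the distance between $\kappa t$ and the cumulative gain that would result from using $P_+$ for $t$ steps. Doob's inequality gives $ER^2\le Kk=o(n)$. If $\tau\ge1$, the target has not been hit at time $\tau-1$, so $\kappa(\tau-1)\le T+R$. If the target is hit at time $\tau$, then $\kappa\tau\ge T-R$. If it is never hit, then $\kappa\tau=\kappa k\ge T$ for large $n$. In all cases,
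$$|\kappa\tau-T|\le R+\kappa.\tag{3.12}$$

In stages one and three, the costs and gains differ from their conditional means by martingale differences of bounded variance. The sums of these differences have $L^2$ norm $O(\sqrt{\ell+k})=o(\sqrt n)$. Hence, with errors that tend to zero in $L^2$, (3.10) and (3.12) give
$$U_n=\frac{\delta(\tau-\ell)}{\sqrt n}+o(1)=h(\widetilde Z_n)+o(1)$$
and
$$\frac1{\sqrt n}\sum_{j=1}^nw_j=-\lambda\bar h+\sigma\widetilde Z_n+\frac T{\sqrt n}+o(1)=\sigma\widetilde Z_n+\lambda h(\widetilde Z_n)+o(1).\tag{3.13}$$
The first relation proves the assertions about $U_n$.

It remains to decode. We use Shannon's random coding argument, in the feedback form found in [18]. For a seed $\omega$ and an output sequence $y$, run the above rule on $y$, and let $L(\omega,y)$ be the resulting likelihood $\prod_jW(y_j|x_j)$. The decoder chooses a message whose seed maximizes $L(\cdot,Y^n)$. Define
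$$Q_t:=(P_-W)^\ell\times(Q^*)^{n_1}\times(P_+W)^t\times(Q^*)^{k-t},\qquad\bar Q:=\sum_{t=0}^kQ_t.$$
The likelihood $L(\omega,y)$ is at most the sum of the $k+1$ likelihoods obtained by switching at a fixed time $t$. Averaging over the seed therefore gives $E_\omega L(\omega,y)\le\bar Q(y)/p_n$.

The seeds of the unsent messages are independent of $Y^n$. By Markov's inequality and the union bound, the probability that one of them has likelihood above $nM_n\bar Q(Y^n)/p_n$ is at most $1/n$.

In stage three, the conditional density of $Y_j$ given all earlier inputs and outputs is $P_{(j)}W$. Thus $E[Q_t(Y^n)/Q_\tau(Y^n)]\le1$ for each $t$, and so $\bar Q(Y^n)\le n(k+1)Q_\tau(Y^n)$ except with probability $1/n$. Finally, the seed of the sent message satisfies $\log(L/Q_\tau)=nC+\sum_jw_j$. Altogether,
$$\Pr(\hat J\ne J)\le\frac2n+\Pr\Big(nC+\sum_{j=1}^nw_j\le\log M_n+\log\frac{n^2(k+1)}{p_n}\Big).$$
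The last logarithm is $O(\log n)$, so (3.13) implies (3.9). □

These two theorems give the best rate for every limiting cost distribution. The formula below is the classical bound of Makarov [12] and Rüschendorf [14] for a sum with given marginals.

COROLLARY 3.1. *Let $0<\varepsilon<1$, and let $\mu$ be a law on $\mathbb R$ with lower quantile function $q$. Codes satisfying (3.4), with $U_n$ converging in distribution to $\mu$, exist if and only if*
$$r\le\inf_{0<u<1-\varepsilon}\{\sigma\Phi^{-1}(\varepsilon+u)+\lambda q(1-u)\}.\tag{3.14}$$

PROOF. Take $(Z,U)$ from Theorem 3.1, and let $u<u'<1-\varepsilon$. The events $\{\sigma Z+\lambda U\ge r\}$, $\{Z\le\Phi^{-1}(\varepsilon+u')\}$ and $\{U\le q(1-u)\}$ intersect in a set of probability at least $u'-u>0$. Letting $u'\downarrow u$ gives (3.14).

Conversely, set $h(x):=q(1+\varepsilon-\Phi(x))$ if $\Phi(x)>\varepsilon$, and $h(x):=q(\Phi(x))$ otherwise. Then $h$ is piecewise monotone and $h(Z)\sim\mu$. By (3.14), $\sigma x+\lambda h(x)\ge r$ whenever $\Phi(x)>\varepsilon$. Apply Theorem 3.2 with rate $r-1/i$ and with $h$ truncated at $\pm i$. The limiting error probability is at most $\varepsilon+\Pr(|h(Z)|>i)$. It suffices to let $i$ increase slowly enough with $n$. □

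We now optimize under the mean-variance constraint. Let $z:=\Phi^{-1}(\varepsilon)$, with $z=-\infty$ if $\varepsilon=0$. For $b>z$ define
$$G_b(x):=(b-x)^+\mathbf 1_{\{x\ge z\}},\qquad m(b):=EG_b(Z),\qquad s(b):=\operatorname{Var}G_b(Z).$$
For $\varepsilon>0$ these are given by
$$\begin{aligned}m(b)&=b(\Phi(b)-\varepsilon)+\varphi(b)-\varphi(z),\\ s(b)&=(1+b^2)(\Phi(b)-\varepsilon)+b\varphi(b)+(z-2b)\varphi(z)-m(b)^2.\end{aligned}\tag{3.15}$$
For $\varepsilon=0$ the terms containing $\varphi(z)$ are omitted.

We have $m'(b)=\Phi(b)-\varepsilon$ and $s'(b)=2m(b)(1-\Phi(b)+\varepsilon)>0$. Thus $s$ increases from $0$ to $\infty$ if $\varepsilon>0$. If $\varepsilon=0$, then $s(b)=\operatorname{Var}\min(Z,b)$ increases from $0$ to $1$. So when $\varepsilon>0$, or when $\varepsilon=0$ and $v<1$, we may define
$$a^*(\varepsilon,v):=b-m(b),\qquad\text{where $b$ is the unique root of } s(b)=v.\tag{3.16}$$

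LEMMA 3.2. *Suppose that $0<\varepsilon<1$, or that $\varepsilon=0$ and $v<1$. If a pair $(Z,H)$, with arbitrary dependence, satisfies (2.6), then $a\le a^*(\varepsilon,v)$. It satisfies (2.6) with $a=a^*(\varepsilon,v)$ if and only if $H=G_b(Z)-m(b)$ almost surely.*

PROOF. Write $a^*$ for $a^*(\varepsilon,v)$. The stated $H$ has mean zero and variance $v$, and $Z+H\ge a^*$ on $\{Z\ge z\}$. So it attains $a^*$.

Now let $(Z,H)$ satisfy (2.6) with $a\ge a^*$. Put $G:=H+m(b)$, $D:=\{Z+H\ge a\}$ and $F(x):=((b-x)^+)^2$. On $D$,
$$G\ge b-Z+(a-a^*),\tag{3.17}$$
and hence $G^2\ge F(Z)\mathbf 1_D$. We claim that
$$EG_b(Z)^2=v+m(b)^2\ge EG^2\ge E[F(Z)\mathbf 1_D]\ge E[F(Z)\mathbf 1_{\{Z\ge z\}}]=EG_b(Z)^2.\tag{3.18}$$
Only the last inequality needs an argument, and it is trivial if $\varepsilon=0$. For $\varepsilon>0$ it follows from $\Pr(D)\ge\Pr(Z\ge z)$ and the pointwise inequality
$$(F(Z)-F(z))(\mathbf 1_D-\mathbf 1_{\{Z\ge z\}})\ge0.$$

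Equality therefore holds throughout (3.18). When $\varepsilon>0$ we have $F(Z)\ne F(z)$ almost surely, so $D=\{Z\ge z\}$ up to a null set. When $\varepsilon=0$ this is automatic. In both cases $G^2=G_b(Z)^2$ almost surely.

On the event $\{z<Z<b\}$, which has positive probability, (3.17) now forces $G=G_b(Z)$ and $a=a^*$. Off this event, $G=0=G_b(Z)$ almost surely. □

THEOREM 3.3. *For every $0<\varepsilon<1$ and $V>0$,*
$$\log M^*(n,\varepsilon)=nC+\sigma\,a^*(\varepsilon,v)\sqrt n+o(\sqrt n),\tag{3.19}$$
*where $v=\lambda^2V/\sigma^2$ and $a^*$ is given by (3.15) and (3.16). For any admissible codes that have error probability at most $\varepsilon$ and attain (3.19), the normalized cost $U_n$ converges in distribution to $(\sigma/\lambda)(G_b(Z)-m(b))$.*

PROOF. Suppose that admissible codes satisfy (3.4) along some sequence of lengths. Both $U_n-EU_n$ and $N_n/\sqrt n$ are bounded in $L^2$. If $EU_n\to-\infty$ along a subsequence, the left-hand side of (3.6) would tend to $-\infty$ in probability. This is impossible, because $\liminf\Pr(D_n)>0$. Hence $U_n$ is bounded in $L^2$.

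Take any subsequential limit law of $U_n$, and let $(Z,U)$ be the pair given by Theorem 3.1. Uniform integrability gives $EU\le0$, and Fatou's lemma gives $\operatorname{Var}U\le V$. So (2.6) holds with
$$H=\frac{\lambda(U-EU)}\sigma,\qquad a=\frac{r-\lambda EU}\sigma\ge\frac r\sigma.\tag{3.20}$$
By Lemma 3.2, $r\le\sigma a^*(\varepsilon,v)$, which is the upper bound in (3.19). If $r=\sigma a^*(\varepsilon,v)$, the same lemma gives $EU=0$ and $H=G_b(Z)-m(b)$. All subsequential limits then coincide, and the last assertion follows.

For the lower bound, fix $\eta>0$. Choose $b'<b$ close to $b$, and then $z'<z$ close to $z$, so that $\widetilde G(x):=(b'-x)^+\mathbf 1_{\{x\ge z'\}}$ satisfies
$$\operatorname{Var}\widetilde G(Z)<v,\qquad b'-E\widetilde G(Z)>a^*(\varepsilon,v)-\eta.$$
This is possible by continuity and the strict monotonicity of $s$. Set
$$h:=(\sigma/\lambda)\big(\widetilde G-E\widetilde G(Z)-\eta\big),\qquad r:=\sigma(a^*(\varepsilon,v)-2\eta).$$
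Then $Eh(Z)<0$ and $\operatorname{Var}h(Z)<V$. Also $\sigma x+\lambda h(x)>r$ for all $x\ge z'$. For large $n$ the codes of Theorem 3.2 are therefore admissible, and their error probability is at most $\Phi(z')+o(1)<\varepsilon$. Since $\eta$ is arbitrary, (3.19) follows. □

REMARK 3.1. Deterministic codes attain the same rate. Given all the seeds, each of the first two moments of $U_n$ is an average of $M_n$ i.i.d. terms whose variance is at most polynomial in $n$. Since $M_n$ grows exponentially, both moments are within $o(1)$ of their means with probability tending to one. By Markov's inequality, the conditional error probability is below $\varepsilon$ with probability bounded away from zero. Hence some fixed choice of seeds meets all three requirements.

Extend (3.16) by setting $a^*(0,v):=0$ for $v\ge1$. For $v<1$, note that $a^*(0,v)=-E(Z-b)^+$ is finite and strictly negative.

COROLLARY 3.2. *Admissible codes with error probability tending to zero and $\log M_n\ge nC+r\sqrt n-o(\sqrt n)$ exist if and only if $r\le\sigma a^*(0,v)$. In particular, $r=0$ is possible if and only if $V\ge V^*$.*

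PROOF. The derivation of (3.20) is also valid for $\varepsilon=0$. It gives $Z+H\ge r/\sigma$ almost surely. Taking expectations shows that $r\le0$, and for $v<1$ Lemma 3.2 shows that $r\le\sigma a^*(0,v)$.

Conversely, (2.6) holds with $\varepsilon=0$ and $a=a^*(0,v)$: use Lemma 3.2 if $v<1$, and $H=-Z$ if $v\ge1$. The same pair satisfies (2.6) for every $\varepsilon>0$, so $a^*(\varepsilon,v)\ge a^*(0,v)$. Apply Theorem 3.3 and let $\varepsilon$ decrease slowly enough with $n$. □

**4. Discussions.** The optimal cost is the payoff of a knocked-out put option written on the channel fluctuation $Z$. The transmitter first saves a fixed amount. If the channel has been favorable ($Z\ge b$), it keeps the savings. If the channel has been very unfavorable ($Z<z$), it gives the message up. In between, it pays for information until the target is first hit, and then stops. This last rule is the counterpart of the withdrawal policy of Li and Zhou [8].

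The optimal $H$ is a nonconstant function of $Z$. Comparing Lemma 3.2 with Theorem 2.1 therefore recovers the strict improvement proved in [9]. For small $\varepsilon$ the improvement is unbounded. If $H$ is independent of $Z$, Chebyshev's inequality gives $\Pr(Z+H<a)\ge\frac34\Phi(a-2\sqrt v)$, so the rate without feedback tends to $-\infty$ as $\varepsilon\to0$. With feedback it never falls below $\sigma a^*(0,v)$.

The channel enters the efficient frontier $v\mapsto a^*(\varepsilon,v)$ only through the ratio $V/V^*$. A little variance goes a long way. Since $s(b)=\varphi(z)(b-z)^3/3+O((b-z)^4)$ and $m(b)=O((b-z)^2)$, for fixed $\varepsilon\in(0,1)$ we have
$$a^*(\varepsilon,v)=\Phi^{-1}(\varepsilon)+\big(3v/\varphi(z)\big)^{1/3}+O(v^{2/3})\qquad\text{as }v\to0.$$
For example, at rate exactly $C$, an almost-sure budget allows a limiting success probability of 50%. Evaluating (3.15) numerically shows that 80% is reached at $V\approx0.0853\,V^*$, on every channel covered here. By Corollary 3.2, 100% is reached at $V=V^*$.

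For the Gaussian channel, $V^*=2\Gamma(\Gamma+2)$, and this number has a meaning. The Schalkwijk–Kailath scheme [15] (see also [4]) carries $nC-o(\sqrt n)$ nats with vanishing error. After the first symbol, its inputs form a stationary Gaussian autoregression with variance $\Gamma$ and squared lag-one correlation $\rho^2=1/(1+\Gamma)$. Consequently,
$$\frac{\operatorname{Var}S_n}n\longrightarrow2\Gamma^2\,\frac{1+\rho^2}{1-\rho^2}=2\Gamma(\Gamma+2)=V^*.$$
By Corollary 3.2, this classical scheme is mean-variance efficient: every code with vanishing error and an asymptotically smaller energy variance loses order $\sqrt n$ nats.

Several questions remain. Our results are asymptotic, and we have not tried to find the order of the remainder in (3.19). They also rely on noiseless feedback, and it would be useful to know how much of the gain survives when the feedback link is noisy. Finally, we have not treated discrete channels that violate A2. For these the transmitter can steer the clock $A_n$ as well as the cost, so the hedging studied here should interact with the timid/bold mechanism of [18]. We expect the static problem of Lemma 3.2 to be replaced by a stochastic control problem.

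## REFERENCES

[1] Csiszár, I. and Körner, J. (2011). *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge Univ. Press.

[2] Föllmer, H. and Leukert, P. (1999). Quantile hedging. *Finance Stoch.* **3** 251–273.

[3] Fong, S. L. and Tan, V. Y. F. (2014). Asymptotic expansions for Gaussian channels with feedback under a peak power constraint. arXiv:1410.2390.

[4] Gallager, R. G. and Nakiboğlu, B. (2010). Variations on a theme by Schalkwijk and Kailath. *IEEE Trans. Inform. Theory* **56** 6–17.

[5] Hayashi, M. (2009). Information spectrum approach to second-order coding rate in channel coding. *IEEE Trans. Inform. Theory* **55** 4947–4966.

[6] Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[7] Kostina, V. and Verdú, S. (2015). Channels with cost constraints: Strong converse and dispersion. *IEEE Trans. Inform. Theory* **61** 2415–2429.

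[8] Li, X. and Zhou, X. Y. (2006). Continuous-time mean-variance efficiency: The 80% rule. *Ann. Appl. Probab.* **16** 1751–1763.

[9] Mahmood, A. and Wagner, A. B. (2024). Channel coding with mean and variance cost constraints. arXiv:2401.16417.

[10] Mahmood, A. and Wagner, A. B. (2024). Improved channel coding performance through cost variability. arXiv:2407.05260.

[11] Mahmood, A. and Wagner, A. B. (2025). Channel coding for Gaussian channels with mean and variance constraints. arXiv:2501.10953.

[12] Makarov, G. D. (1981). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. *Theory Probab. Appl.* **26** 803–806.

[13] Polyanskiy, Y., Poor, H. V. and Verdú, S. (2010). Channel coding rate in the finite blocklength regime. *IEEE Trans. Inform. Theory* **56** 2307–2359.

[14] Rüschendorf, L. (1982). Random variables with maximum sums. *Adv. in Appl. Probab.* **14** 623–632.

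[15] Schalkwijk, J. P. M. and Kailath, T. (1966). A coding scheme for additive noise channels with feedback, Parts I and II (Part II by Schalkwijk). *IEEE Trans. Inform. Theory* **12** 172–189.

[16] Shannon, C. E. (1956). The zero error capacity of a noisy channel. *IRE Trans. Inform. Theory* **2** 8–19.

[17] Truong, L. V., Fong, S. L. and Tan, V. Y. F. (2015). On Gaussian channels with feedback under expected power constraints and with non-vanishing error probabilities. arXiv:1512.05088.

[18] Wagner, A. B., Shende, N. V. and Altuğ, Y. (2019). A new method for employing feedback to improve coding performance. arXiv:1908.11428.
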